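\documentclass[11pt,a4paper]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amsfonts,amsthm}

\title{A short proof of the instability of Hopf vector fields\\
on Lorentzian Berger spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{nota}[thm]{Remark}

\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\dv}{\,{\rm dv}}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Hurtado proved that Hopf vector fields on Lorentzian Berger spheres are
unstable for the energy and the volume, and that on every Berger sphere they
are unstable for the generalized energies defined by Lorentzian Berger
metrics. We deduce this theorem directly from the definitions, by showing that
the Legendre--Hadamard condition fails. No eigenfunctions, explicit Hessians
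or integrals over the sphere have to be computed. The argument applies to
every critical point on any closed Lorentzian manifold, and it shows that the
index is infinite.
\end{abstract}

\section{Introduction}

A unit vector field $V$ on $(M,g)$ embeds $M$ in its tangent bundle, which
carries the Sasaki metric $g^S$. The energy and the volume of this embedding
are denoted by $E(V)$ and $F(V)$. Measuring the energy with a second metric
$\tilde g$ on the domain gives the generalized energy $E_{\tilde g}(V)$ of
Gil-Medrano \cite{GM}.

The basic examples of critical points are the Hopf vector fields of
odd-dimensional spheres. On the round $S^3$ they minimize the volume, by Gluck
and Ziller \cite{GZ}, and the energy, by Brito \cite{Br}. In higher
dimensions, Borrelli and Gil-Medrano \cite{BoGM} found that their stability
for the volume depends on the radius. The monograph \cite{GMbook} surveys the
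subject.

The Berger metrics $g_\mu$, $\mu\neq0$, are obtained by multiplying the round
metric by $\mu$ along the Hopf fibres. Gil-Medrano and Hurtado \cite{GMH}
decided the stability of the unit Hopf field $V^\mu$ for $E$ and $F$ when
$\mu>0$, and proved instability in part of the Lorentzian range $\mu<0$.
Hurtado \cite[Theorem 3.6]{Hu} then showed that {\it $V^\mu$ is unstable for
$E$ and $F$ whenever $\mu<0$, and for $E_{g_\lambda}$ whenever $\lambda<0$ and
$\mu\neq0$}. Her proof starts from explicit formulas for the three Hessians.
She evaluates them exactly on horizontal gradients of common eigenfunctions of
the Laplacian and the vertical Laplacian, and lets the degree of the
eigenfunctions grow.

The purpose of this note is to show that her theorem follows from a sign
computation in a single tangent space. If a variation oscillates rapidly in a
timelike direction, the Hessian is dominated by its term of highest order, and
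that term is negative because of the signature alone. In particular,
{\it on a closed Lorentzian manifold, every unit timelike vector field that is
critical for the energy or the volume is unstable}.

The tool is classical: it is the necessary condition of Legendre and Hadamard
\cite{Ha,Mo}. We prove the version that we need by the standard device of
pairing a sine with a cosine (see \cite{Gi}). The resulting identity
\eqref{identity} is a form of the IMS localization formula \cite{CFKS}. That
an indefinite induced metric obstructs stability is also known for minimal
submanifolds of semi-Riemannian manifolds; see Anciaux \cite{An}. Our
contribution is the observation that this mechanism accounts for the whole of
Hurtado's theorem. None of the results just quoted is assumed below.

Section 2 contains the definitions and a check that $V^\mu$ is critical. The
instability is proved in Section 3.

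\section{Preliminaries}

Let $(M,g)$ be a closed manifold of dimension $n\geq2$, either Riemannian
($\varepsilon=1$) or Lorentzian ($\varepsilon=-1$), with Levi-Civita
connection $\nabla$. We call $V$ a unit vector field if $g(V,V)=\varepsilon$.
In both cases $g$ is positive definite on $V^\bot$, and $\nabla V$ takes its
values in $V^\bot$.

For an endomorphism $P$ of $T_pM$, put
\[
h_P(y,z)=g(y,z)+g(Py,Pz),
\]
so that $V^*g^S=h_{\nabla V}$. Let $\tilde g$ be a semi-Riemannian metric on
$M$ and write ${\rm dv}_{\tilde g}=\rho\dv_g$, with $\rho>0$. The generalized
energy $E_{\tilde g}$ and the volume $F$ are the functionals
\[
\Phi(V)=\int_M\ell(\nabla V)\dv_g
\]
whose densities $\ell$ are, respectively,
\begin{equation}\label{densities}
\ell_{\tilde g}(P)=\frac{\rho}{2}\operatorname{tr}_{\tilde g}h_P,
\qquad
\ell_F(P)=\sqrt{\frac{\det h_P}{\det g}}.
\end{equation}
The two determinants are taken in the same, arbitrary, basis. The energy is
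$E=E_g$. As in \cite{Hu}, the volume is considered only on the open set of
unit fields for which $V^*g^S$ has the signature of $g$. From now on, $\Phi$
stands for any of these functionals, restricted to unit vector fields.

Fix $V$. At each point, let $\ell'$ and $\ell''$ be the linear form and the
quadratic form on endomorphisms defined by
\[
\ell(\nabla V+tB)=\ell(\nabla V)+t\,\ell'(B)+\frac{t^2}{2}\,\ell''(B)+O(t^3).
\]
A section $A$ of $V^\bot$ is the initial velocity of the curve of unit fields
\[
V_t=\sqrt{1-\varepsilon t^2\|A\|^2}\;V+tA
=V+tA-\frac{\varepsilon t^2}{2}\|A\|^2V+O(t^4).
\]
Differentiating $\Phi(V_t)$ at $t=0$, we see that $V$ is critical if and only
if $\int_M\ell'(\nabla A)\dv_g=0$ for all $A$, and that the Hessian at a
critical point is
\begin{equation}\label{hessian}
(\Hess\Phi)_V(A)=\int_M\Big(\ell''(\nabla A)
-\varepsilon\,\ell'\big(\nabla(\|A\|^2V)\big)\Big)\dv_g.
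\end{equation}
The critical point is \emph{unstable} if this quadratic form takes a negative
value. Its \emph{index} is the supremum of the dimensions of the subspaces on
which the form is negative definite.

\medskip

On the unit sphere $S^{2m+1}\subset\mathbb{C}^{m+1}$, $m\geq1$, let $\eta$ be
the $1$-form dual to the field $p\mapsto ip$ with respect to the round metric
$g_1$. For $\mu\neq0$, the Berger metric and its unit Hopf field are
\[
g_\mu=g_1+(\mu-1)\,\eta\otimes\eta,\qquad V^\mu(p)=\frac{ip}{\sqrt{|\mu|}}.
\]
Thus $g_\mu$ is Riemannian for $\mu>0$ and Lorentzian for $\mu<0$. The
following fact is due to Gil-Medrano and Hurtado. For completeness we include
a proof by symmetry, in the spirit of Palais \cite{Pa}.

\begin{prop}[\cite{GMH}]\label{critical}
On $(S^{2m+1},g_\mu)$, the field $V^\mu$ lies in the domain of $F$, and it is
critical for $F$ and for every $E_{g_\lambda}$, $\lambda\neq0$.
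\end{prop}

\begin{proof}
The group $U(m+1)$ preserves $g_\mu$, $g_\lambda$ and $V^\mu$. Every invariant
section of $(V^\mu)^\bot$ vanishes, because for each $p$ there is a unitary
map that fixes $p$ and is $-\operatorname{Id}$ on
$(V^\mu_p)^\bot=(\mathbb{C}p)^\bot$.

One such section is $\nabla_{V^\mu}V^\mu$. Hence $h=h_{\nabla V^\mu}$
satisfies $h(V^\mu,\cdot)=g_\mu(V^\mu,\cdot)$. Since $h$ is positive definite
on $(V^\mu)^\bot$, it has the signature of $g_\mu$.

After an integration by parts, the first variation of each functional has the
form $\int g_\mu(W,A)\dv_{g_\mu}$ for a unique section $W$ of $(V^\mu)^\bot$.
By uniqueness $W$ is invariant, so $W=0$.
\end{proof}

\section{Lorentzian Berger spheres}

We begin with two statements about an arbitrary $(M,g)$ as in Section 2. For a
covector $\xi$ and a vector $x$, we write $\xi\otimes x$ for the endomorphism
$y\mapsto\xi(y)x$.

\begin{prop}[Legendre--Hadamard]\label{LH}
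Let $V$ be a critical point of $\Phi$, and suppose that
$\ell''(\xi\otimes x)<0$ for some $\xi\in T_p^*M$ and $x\in V_p^\bot$. Then
every neighbourhood of $p$ contains the support of a section $A$ of $V^\bot$
with $(\Hess\Phi)_V(A)<0$.
\end{prop}

\begin{proof}
Choose a smooth function $f$ with $df_p=\xi$ and a section $X$ of $V^\bot$
with $X_p=x$. Then $\ell''(df\otimes X)<0$ near $p$. After multiplying $X$ by
a cut-off function, we may assume that $X$ is supported in the given
neighbourhood and that
\[
I=\int_M\ell''(df\otimes X)\dv_g<0.
\]
For $k\in\mathbb{R}$, let $A_1=\cos(kf)X$ and $A_2=\sin(kf)X$. Then
$\|A_1\|^2+\|A_2\|^2=\|X\|^2$ and
\begin{align*}
\nabla A_1&=\cos(kf)\,\nabla X-k\sin(kf)\,df\otimes X,\\
\nabla A_2&=\sin(kf)\,\nabla X+k\cos(kf)\,df\otimes X.
\end{align*}
Since $\ell''$ is a quadratic form, the cross terms cancel in
$\ell''(\nabla A_1)+\ell''(\nabla A_2)$, leaving
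$\ell''(\nabla X)+k^2\ell''(df\otimes X)$. By \eqref{hessian},
\begin{equation}\label{identity}
(\Hess\Phi)_V(A_1)+(\Hess\Phi)_V(A_2)=(\Hess\Phi)_V(X)+k^2I.
\end{equation}
For large $k$ the right-hand side is negative, and so is one of the two terms
on the left.
\end{proof}

\begin{lem}\label{sign}
Let $V$ be a unit vector field, $p\in M$ and $0\neq x\in V_p^\bot$. In each of
the following cases there is a covector $\xi\in T_p^*M$ with
$\ell''(\xi\otimes x)<0$:
\begin{itemize}
\item[a)] $\Phi=E_{\tilde g}$, and $\tilde g$ is Lorentzian;
\item[b)] $\Phi=F$, and both $g$ and $V^*g^S$ are Lorentzian.
\end{itemize}
\end{lem}

\begin{proof}
Write $P_t=(\nabla V)_p+t\,\xi\otimes x$.

a) The form $h_{P_t}$ is a polynomial in $t$ whose quadratic term is
$t^2\|x\|^2\,\xi\otimes\xi$. By \eqref{densities},
\[
\ell_{\tilde g}''(\xi\otimes x)=\rho\,\|x\|^2\,\tilde g^{-1}(\xi,\xi),
\]
which is negative if $\xi$ is timelike for $\tilde g$.

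b) Take a basis $e_1,\dots,e_n$ of $T_pM$ that is orthonormal for $V^*g^S$,
with $e_1$ timelike, and let $\xi$ be the first element of the dual basis. In
the Lorentzian vector space $T_pM\oplus V_p^\bot$, with scalar product
$\langle\,,\rangle=g\oplus g$, the vectors $u_i=(e_i,\nabla_{e_i}V)$ are
orthonormal and $u_1$ is timelike. The vector $w=(0,x)$ is not in their span,
so
\[
w=a_1u_1+\dots+a_nu_n+\nu,
\]
where $\nu\neq0$ is orthogonal to every $u_i$. As $\nu$ is orthogonal to a
timelike vector, $b=\langle\nu,\nu\rangle$ is positive.

In the basis $(e_i)$, the matrix of $h_{P_t}$ is the Gram matrix of
$u_1+tw,u_2,\dots,u_n$. Subtracting multiples of $u_2,\dots,u_n$ from the
first vector does not change the determinant, and turns that vector into
$(1+a_1t)u_1+t\nu$. Hence $\det h_{P_t}=-(1+a_1t)^2+bt^2$, and
\[
\frac{\ell_F(P_t)}{\ell_F(P_0)}=\sqrt{(1+a_1t)^2-bt^2}
=1+a_1t-\frac b2\,t^2+O(t^3).
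\]
Therefore $\ell_F''(\xi\otimes x)=-b\,\ell_F(P_0)<0$.
\end{proof}

Hurtado's theorem follows, together with a statement on the index.

\begin{thm}\label{main}
Let $m\geq1$. The Hopf field $V^\mu$ of $(S^{2m+1},g_\mu)$ is an unstable
critical point
\begin{itemize}
\item[a)] of the energy and of the volume, for every $\mu<0$;
\item[b)] of the generalized energy $E_{g_\lambda}$, for every $\lambda<0$ and
every $\mu\neq0$.
\end{itemize}
In all these cases its index is infinite.
\end{thm}

\begin{proof}
By Proposition \ref{critical}, $V^\mu$ is critical, and $(V^\mu)^*g_\mu^S$ is
Lorentzian when $\mu<0$. Part a) of Lemma \ref{sign} applies to
$E_{g_\lambda}$ when $\lambda<0$, and in particular to $E=E_{g_\mu}$ when
$\mu<0$. Part b) applies to $F$ when $\mu<0$. So the hypothesis of Proposition
\ref{LH} holds at every point, and $V^\mu$ is unstable.

Applying that proposition in $r$ disjoint open sets gives $r$ negative
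directions with disjoint supports. By \eqref{hessian}, the Hessian is negative
definite on their span, and $r$ is arbitrary.
\end{proof}

\begin{nota}
The sphere enters only through Proposition \ref{critical}. On any $(M,g)$ as
in Section 2, the same proof shows that every critical point of $E_{\tilde g}$
has infinite index if $\tilde g$ is Lorentzian, and that every critical point
of $E$ or $F$ has infinite index if $g$ is Lorentzian.
\end{nota}

\begin{nota}
For $\lambda>0$, the computation in Lemma \ref{sign} a) gives
$\ell''_{g_\lambda}(\xi\otimes x)\geq0$ for all $\xi$, and stability depends
on the terms of lower order. That is a different question, studied in
\cite{GMH} and in \cite[Section 4]{Hu}, and it is not addressed here.
\end{nota}

\end{document}
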